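\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Rset}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\HSpec}{H\text{-}\operatorname{Spec}}
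\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ann}{ann}

\begin{document}
\title[Toric correspondences for spectra]
{Toric correspondences for prime spectra \\ of quantum algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Goodearl conjectured a formula for the maps that glue the torus strata in the prime spectrum of a noetherian algebra. We show that the conjecture is false, even if its auxiliary varieties may be chosen freely, and we prove a replacement: each gluing map is given by an algebraic correspondence from a projective toric compactification of one stratum to the other stratum. Over an algebraically closed field this covers every algebra in the setting of the conjecture. It implies that the prime and primitive spectra of such an algebra are topological quotients of those of a finitely generated commutative algebra. The main tool is the existence of finite Gr\"obner fans over arbitrary noetherian multigraded rings.
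\end{abstract}
\maketitle

\section{The Brown--Goodearl conjecture and statement of the results}

\subsection{Inclusions between prime ideals}
Since Dixmier's work on enveloping algebras \cite{Dix}, a basic question about a noetherian algebra has been which of its prime ideals contain which others. The answer determines the Zariski topology of the spectrum.

The primes of the quantized coordinate rings $R_q[G]$ were listed by Hodges--Levasseur \cite{HL} and Joseph \cite{J}. Goodearl and Letzter \cite{GL} explained the shape of the list: the spectrum of a noetherian algebra with a rational torus action is a union of strata, each homeomorphic to a torus. This leaves open the inclusions between primes of different strata. Brown and Goodearl \cite{BG2} proposed a formula for them, with the aim of determining the whole spectrum by finitely many classical varieties and morphisms. They verified it for quantum $GL_2$, $M_2$ and $SL_3$; see also \cite{F}. Separating Ore sets, which make the proposed formula explicit, were constructed by Casteels and Fryer \cite{CF} for quantum matrices, and by Fryer and Yakimov \cite{FY} for all $R_q[G]$ and all quantum Schubert cell algebras $\mathcal U^-[w]$.

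We show that the aim of Brown and Goodearl can be achieved in general, although their formula does not hold in general. The conjecture is recalled in \S\ref{1.3} and the results are in \S\ref{1.4}.

\subsection{The strata of the prime spectrum}
Let $\KK$ be an infinite field. Unadorned products and tensor products are over $\KK$. Let $R$ be a noetherian $\KK$-algebra with a rational action of $H=(\KK^*)^r$ by automorphisms, that is, with a $\Zset^r$-grading. The set $\HSpec R$ of $H$-primes is the set of graded prime ideals. The stratum $\Spec_I R$ of an $H$-prime $I$ consists of the primes whose largest graded subideal is $I$. The strata partition $\Spec R$. The conjecture concerns algebras with the following property.

\smallskip
(C) $\HSpec R$ is finite and $R$ satisfies the Nullstellensatz over $\KK$ \cite[9.1.4]{McRo}.

\begin{theorem}[{\cite[II.2.13, II.3.7, II.8.4]{BG}, \cite[Lemma 3.3]{BG2}}]\label{tstrat}
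Let $I\in\HSpec R$.

(i) The regular homogeneous elements of $R/I$ form a denominator set $E_I$. The localization $R_I:=(R/I)[E_I^{-1}]$ is graded-simple.

(ii) The center $Z_I$ of $R_I$ is a Laurent polynomial ring over the field $Z_I^H$, in homogeneous variables of linearly independent degrees. For $\p\in T_I:=\Spec Z_I$, let $P(\p)$ be the preimage of $\p R_I$ in $R$. Then $\p\mapsto P(\p)$ is a homeomorphism $T_I\to\Spec_I R$.

(iii) Neither $Z_I$ nor $P(\p)$ changes if $E_I$ is replaced by a smaller denominator set with graded-simple localization.

(iv) If $\KK$ is algebraically closed and {\rm(C)} holds, then $Z_I^H=\KK$, and $P(\p)$ is primitive exactly when $\p$ is a closed point.
\end{theorem}

We identify $\Spec_I R$ with $T_I$. The equality $Z_I^H=\KK$ also holds for $R_q[G]$ and $\mathcal U^-[w]$ over any $\KK$, and it is built into the formulation in \cite{FY}.

\subsection{The conjecture of Brown and Goodearl}\label{1.3}
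For $H$-primes $I\subseteq J$ and a closed set $W\subseteq T_I$, put
\[
\varphi_{IJ}(W):=(\text{closure of $W$ in }\Spec R)\cap T_J .
\]
When $\HSpec R$ is finite, these \emph{gluing maps} determine the topology of $\Spec R$ \cite[Lemma 2.3]{BG2}.

Let $Z_{IJ}$ be the algebra of those $z\in Z_I$ such that $zc\in R/I$ for some homogeneous $c\in R/I$ that is regular modulo $J$. It is a subalgebra of $Z_I$, and it maps to $Z_J$ by $z\mapsto \ol{zc}\,\ol c^{\,-1}$, where the bar denotes reduction modulo $J$. This gives morphisms
\[
T_I\xrightarrow{\ g\ }\Spec Z_{IJ}\xleftarrow{\ f\ }T_J .
\]

\begin{conjecture}[{\cite[Conjecture 3.11]{BG2}}]\label{jBG}
If $R$ satisfies (C), then for all $H$-primes $I\subset J$ and all closed $W\subseteq T_I$,
\begin{equation}\label{eBG}
\varphi_{IJ}(W)=f^{-1}\big(\,\ol{g(W)}\,\big).
\end{equation}
\end{conjecture}

\subsection{Gluing maps for noetherian algebras with a torus action}\label{1.4}
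Our description uses a variety that maps to the strata, after one of them is compactified, in place of a variety that receives maps from them.

\begin{main}
Let $R$ be a noetherian $\KK$-algebra with a rational action of $H$.

(i) Let $I$ be an $H$-prime with $Z_I^H=\KK$. There is a smooth projective toric variety $X_I$ with open torus $T_I$, and for every $H$-prime $J\supseteq I$ there is an $H$-stable closed subset $C_{IJ}\subseteq X_I\times T_J$, such that
\[
\varphi_{IJ}(W)=\pr_2\big(C_{IJ}\cap\pr_1^{-1}(\ol W)\big)
\]
for all closed $W\subseteq T_I$. Here $\ol W$ is the closure of $W$ in $X_I$.

(ii) Let $\KK$ be algebraically closed and assume {\rm(C)}. There are a finitely generated commutative $\KK$-algebra $S$ with a rational $H$-action and an $H$-equivariant topological quotient map $\Spec S\to\Spec R$. It is a morphism over each stratum, and it restricts to a topological quotient map $\Max S\to\Prim R$.

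(iii) Conjecture \ref{jBG} is false. In every characteristic there are noetherian domains satisfying {\rm(C)}, with $H$-primes $I\subset J$, for which \eqref{eBG} fails for every $\KK$-scheme $Y$ and all $\KK$-morphisms $g\colon T_I\to Y$, $f\colon T_J\to Y$. In characteristic $0$ one can take an iterated skew polynomial ring in six variables.
\end{main}

By (i) and Theorem \ref{tstrat} (iv), over an algebraically closed field the spectrum of every algebra satisfying (C) is determined by finitely many varieties and morphisms. Part (i) itself needs neither (C) nor finite generation of $R$, and it makes no assumption on normal elements or separating Ore sets. The sets $C_{IJ}$ can be read off from the finitely many initial ideals of a single primitive ideal in the stratum of $I$ (Corollary \ref{cprim}).

Goodearl conjectured that the primitive spectrum of a quantized coordinate ring is a topological quotient of the classical variety \cite{G}; the case of quantum affine spaces is treated in \cite{GL2}. In the axiomatic setting, Letzter \cite{Le} obtained continuous bijections from commutative spectra. Part (ii) gives quotient maps. We do not identify $S$ with a semiclassical limit, which need not exist in this generality.

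In the first example for (iii), inclusion between the primitive ideals of two strata is the incidence of lines and points in a plane. The examples are not of the form $R_q[G]$ or $\mathcal U^-[w]$. Parts (i) and (ii) apply to these two families, but we do not address whether \eqref{eBG} holds for them.

For commutative algebras, (i) is a form of flattening by blowing up \cite{RG} and is close to Tevelev's tropical compactifications \cite{T}. The noncommutative case rests on Theorem \ref{tfan}: every submodule of a noetherian multigraded module has a finite Gr\"obner fan. Such fans go back to Mora and Robbiano \cite{MoR} for polynomial rings. For $\mathcal D$-modules they were constructed, together with the flatness of the associated Rees modules, by Sabbah \cite{Sa} and by Castro-Jim\'enez and Granger \cite{CG}. Our proof uses only the noetherian property. Its final step is Sikora's compactness argument for spaces of orders \cite{Si}.

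Theorem \ref{tfan} also shows that the Bieri--Strebel invariant of a finitely generated module over a polycyclic-by-finite group is rational polyhedral (Corollary \ref{cBS}). Bieri and Groves \cite{BiG} proved this for abelian groups, and Wadsley \cite{W} proved the analogue for crossed products of a division ring by a free abelian group.

\section{Gr\"obner fans for noetherian graded modules}
This section proves the finiteness theorem from which the varieties $X_I$ are obtained. No base field is involved.

\subsection{Splitting monoids}
Let $\Ga$ be a free abelian group of finite rank, $A$ a $\Ga$-graded ring, and $F$ a graded left $A$-module which is noetherian. Let $P\subseteq F$ be a submodule, not necessarily graded. For $f\in F$, let $\supp f$ be the set of degrees of its nonzero components. For $U\subseteq\Ga$, put
\[
P[U]:=\{f\in P\mid \supp f\subseteq U\}.
\]

For $\la\in\Hom(\Ga,\Rset)$ and $f\ne0$, let $\ini_\la f$ be the sum of the components of $f$ in those degrees where $\la$ attains its minimum on $\supp f$. Let $\ini_\la P$ be the additive group generated by the $\ini_\la f$ with $f\in P$. It is a submodule, graded by the values of $\la$. Each nonzero element of it that is homogeneous for this grading equals $\ini_\la f$ for some $f\in P$.

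\begin{definition}
A submonoid $M\subseteq\Ga$ \emph{splits} $P$ if
\[
f\in\sum_{\ga\in\supp f}P[\ga+M]\qquad\text{for all } f\in P .
\]
\end{definition}

If $M$ splits $P$, then so does every larger submonoid.

\begin{lemma}\label{lrees}
Let $M\subseteq\Ga$ be a finitely generated submonoid. There are finitely many $\ga_i\in\Ga$ and nonzero $g_i\in P[\ga_i+M]$ such that, for all $\ga$, each element of $P[\ga+M]$ is a sum of terms $ag_i$ with $a\in A$ homogeneous and $\deg a+\ga_i\in\ga+M$.
\end{lemma}

\begin{proof}
Adjoin central symbols $u^m$, $m\in M$, with $u^mu^{m'}=u^{m+m'}$ and $\deg u^m=-m$. By Hilbert's basis theorem, $\bigoplus_m Fu^m$ is noetherian over $\bigoplus_m Au^m$. Setting all $u^m=1$ identifies its component of degree $\ga$ with $F[\ga+M]$. Under these identifications, $\bigoplus_\ga P[\ga+M]$ is a graded submodule. Take a finite set of homogeneous generators of it.
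\end{proof}

An \emph{order} on $\Ga$ will mean a translation invariant total order.

\begin{proposition}\label{psplit}
For every order on $\Ga$, some finitely generated monoid of nonnegative elements splits $P$.
\end{proposition}

\begin{proof}
We use induction on the rank of $\Ga$, for all $A,F,P$ at once. Rank $0$ is trivial. In positive rank, the quotient of $\Ga$ by its largest proper convex subgroup is archimedean, so it embeds in $\Rset$. This gives a nonzero $\la\in\Hom(\Ga,\Rset)$ such that $\la(\ga)>0$ implies $\ga>0$. Put $\Ga':=\ker\la$ and $P':=\ini_\la P$.

Choose a projection $\Ga\to\Ga'$ and use it to grade $A$ and $F$ by $\Ga'$. By induction, a finitely generated monoid $M'\subseteq\Ga'$ of nonnegative elements splits $P'$ for this grading. The module $P'$ is graded by $\Ga/\Ga'$, and on each coset of $\Ga'$ the projection is a translation. Treating one coset at a time, we see that $M'$ also splits $P'$ for the $\Ga$-grading.

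Apply Lemma \ref{lrees} to $P'$ and $M'$ to get $\ga_i$ and $g_i$. Since $\la$ is constant on $\ga_i+M'$, there are $f_i\in P$ with $\ini_\la f_i=g_i$. Choose a finite set $E\subset\Ga$ on which $\la>0$ and such that
\[
\supp(f_i-g_i)\subseteq\ga_i+E\qquad\text{for all } i .
\]
Let $e_1,\dots,e_n$ be a basis of $\Ga$, and choose $N\in\Nset$ with $N\la(\epsilon)>|\la(e_j)|$ for all $\epsilon\in E$ and all $j$. Let $M$ be the monoid generated by $M'$, $E$ and the elements $N\epsilon\pm e_j$. It is finitely generated and nonnegative. We show that it splits $P$.

Fix a nonzero $f\in P$ and put
\[
U:=\supp f+M'+\Nset E,\qquad L:=\sum_{\ga\in\supp f}P[\ga+M].
\]
Then $P[\delta+M]\subseteq L$ for all $\delta\in U$. Let $0\neq f'\in P[U]$ and $g:=\ini_\la f'$. Since $M'$ splits $P'$, we can write $g$ as a sum of terms $ag_i$ with $a$ homogeneous and
\[
\delta:=\deg a+\ga_i\in\supp g+M'\subseteq U .
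\]
Each corresponding $af_i$ lies in $P[\delta+M]\subseteq L$. The difference
\[
f'-\sum af_i=(f'-g)-\sum a(f_i-g_i)
\]
lies in $P[U]$, and on its support $\la$ is strictly larger than on $\supp g$. On $U$, the function $\la$ takes only finitely many values below any bound. So, for every $c\in\Rset$, finitely many such steps give $f\equiv f_c \pmod L$ with $f_c\in P[U]$ and $\la\ge c$ on $\supp f_c$.

It remains to see that $f_c\in L$ for large $c$. Fix $\ga_0\in\supp f$. Choose $\ell$ such that each $\ga-\ga_0$, $\ga\in\supp f$, is a sum of at most $\ell$ elements $\pm e_j$. Consider
\[
\delta=\ga+m'+\sum_{\epsilon\in E} n_\epsilon\,\epsilon\in U
\]
with $\la(\delta)\geq c$. If $c$ is large, then $n_\epsilon\ge\ell N$ for some $\epsilon$. Pairing each summand $\pm e_j$ of $\ga-\ga_0$ with a copy of $N\epsilon$ gives $\delta-\ga_0\in M$. Thus $f_c\in P[\ga_0+M]\subseteq L$.
\end{proof}

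\subsection{The finiteness theorem}
For a rational cone $\sig\subseteq\Hom(\Ga,\Rset)$, put $M_\sig:=\sig^\vee\cap\Ga$.

\begin{theorem}\label{tfan}
Let $P$ be a submodule of a noetherian $\Ga$-graded module. There is a complete smooth projective fan $\Sigma$ in $\Hom(\Ga,\Rset)$ such that for all $\sig\in\Sigma$:

(i) $M_\sig$ splits $P$.

(ii) For $\la$ in the relative interior of $\sig$, the group $\ini_\la P$ is generated by the parts supported in $\ga+\sig^\perp$ of the elements of $P[\ga+M_\sig]$, $\ga\in\Ga$. In particular, it depends only on $\sig$.
\end{theorem}

\begin{proof}
(i) The orders on $\Ga$ form a closed, hence compact, subset of $\{\pm\}^{\Ga\setminus0}$. Nonnegativity of a given finitely generated monoid is an open condition. By Proposition \ref{psplit}, there are finitely generated splitting monoids $M_1,\dots,M_k$ such that every order is nonnegative on one of them.

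Let $\Sigma$ be a complete smooth projective fan refining the arrangement of the hyperplanes $\ga^\perp$, where $\ga$ runs over a basis of $\Ga$ and over finite sets of nonzero generators of the $M_j$. The interior of a maximal cone $\sig$ contains an injective $\la$, and $\la$ defines an order. Hence $\la$ is positive on the generators of some $M_j$. As $\sig$ lies on one side of each hyperplane, $M_j\subseteq M_\sig$. Thus $M_\sig$ splits $P$, and so do the larger monoids attached to the faces of $\sig$.

(ii) We have $\la\ge0$ on $M_\sig$, with equality exactly on $\sig^\perp\cap\Ga$. So for $f\in P[\ga+M_\sig]$, the part of $f$ supported in $\ga+\sig^\perp$ is $0$ or $\ini_\la f$. Conversely, write any $f\in P$ as $\sum_{\ga\in\supp f}f^{(\ga)}$ with $f^{(\ga)}\in P[\ga+M_\sig]$. Then $\ini_\la f$ is the sum of these parts of the $f^{(\ga)}$, taken over those $\ga\in\supp f$ that minimize $\la$.
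\end{proof}

\subsection{Bieri--Strebel invariants}
The following consequence is not used later. Let $A$ be a crossed product of a left noetherian ring by $\Ga$; it is left noetherian by \cite[1.5.12]{McRo}. An example is $\Zset G$, where $G$ is polycyclic-by-finite and $\Ga$ is its largest free abelian quotient. Put $A_{\la\ge0}:=\bigoplus_{\la(\ga)\ge0}A_\ga$. The invariant of \cite{BS} records the $\la$ for which a module remains finitely generated over this subring.

\begin{corollary}\label{cBS}
Let $N$ be a finitely generated left $A$-module. The $\la$ for which $N$ is not finitely generated over $A_{\la\ge0}$ form, together with $0$, a finite union of closed rational polyhedral cones.
\end{corollary}

\begin{proof}
Write $N=F/P$ with $F=A^m$, and let $\la\ne0$. The equality $\ini_\la P=F$ says that each basis vector lies in $P+F_{\la>0}$. This is an open condition on $\la$. If it holds, there is $\epsilon>0$ with $F_{\la\ge c}\subseteq P+F_{\la\ge c+\epsilon}$ for all $c$. Then $F=P+F_{\la\ge0}$, so $N$ is finitely generated over $A_{\la\ge0}$. Conversely, finite generation gives $F=P+F_{\la\ge-c}$ for some $c$. Multiplying by a homogeneous unit whose degree $\ga$ satisfies $\la(\ga)>c$ gives $F=P+F_{\la>0}$. Now apply Theorem \ref{tfan} (ii).
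\end{proof}

\section{Gluing maps for the strata}
Here we extend the family of prime ideals in a stratum to a flat family of ideals over a toric variety, and deduce part (i) of the Main Theorem.

\subsection{Prime ideals with commutative parameters}
Let $A$ be a commutative $\KK$-algebra and $J$ an $H$-prime. Nonzero homogeneous elements of $Z_J$ are units, so every graded $Z_J$-module has a homogeneous basis. Fix such a basis $\{b_i\}$ of $R_J$. For a point $p$ of $T_J\times\Spec A$ with residue field $\kappa(p)$, put
\[
\QQ(p):=\ker\big(R\otimes A\to R_J\otimes_{Z_J}\kappa(p)\big).
\]
This kernel does not change if $\kappa(p)$ is enlarged. Hence its contraction along $R\otimes A'\to R\otimes A$, for a homomorphism $A'\to A$, is the ideal attached to the image of $p$ in $T_J\times\Spec A'$. Its contraction to $A$ is the image of $p$ in $\Spec A$. For $A=\KK$ we have $\QQ(\q)=P(\q)$.

\begin{lemma}\label{lpoints}
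The map $p\mapsto\QQ(p)$ is a bijection $\bigsqcup_J(T_J\times\Spec A)\to\Spec(R\otimes A)$.
\end{lemma}

\begin{proof}
We start with the graded form of Jacobson's density argument. Let $\mathcal M$ be the graded ring of operators on $R_J$ generated by left and right multiplications. We claim that for distinct basis elements $b_1,\dots,b_n$, the map $\mathcal M\to R_J^n$, $m\mapsto(mb_i)_i$, is onto. By induction this holds for $b_2,\dots,b_n$. Let $\mathcal N\subseteq\mathcal M$ be their annihilator. Then $\mathcal Nb_1$ is a graded ideal, and it suffices to show that it is nonzero. Otherwise $(mb_2,\dots,mb_n)\mapsto mb_1$ is a well defined bimodule map $R_J^{n-1}\to R_J$. Such a map is given by central elements, and $m=1$ contradicts linear independence.

Therefore an ideal of $R_J\otimes A=\bigoplus_ib_i(Z_J\otimes A)$ contains the coefficients of all its elements. So extension is a product preserving bijection from the ideals of $Z_J\otimes A$ to those of $R_J\otimes A$. The primes of $R_J\otimes A$ are thus the kernels of the maps to $R_J\otimes_{Z_J}\kappa(p)$, each occurring once.

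Contraction identifies these with the primes of $(R/J)\otimes A$ that are disjoint from $E_J$. For finitely generated $A$ this ring is noetherian, and the assertion is \cite[Theorem 10.20]{GW}. The general case follows by taking the union over the finitely generated subalgebras of $A$, since primes contract to primes along central extensions. Finally, a prime of $R\otimes A$ contracts to a prime of $R$. The latter contains $J$ and avoids $E_J$ for exactly one $J$, namely the one indexing its stratum.
\end{proof}

For a field $k\supseteq\KK$ and $y\in T_J(k)$, we write $Q_y$ for the prime ideal
\[
Q_y:=\ker(R\otimes k\to R_J\otimes_{Z_J}k).
\]

\subsection{Lying over in toric charts}
The next lemma takes the place of the properness of a blow-up.

\begin{lemma}\label{llying}
Let $B\subseteq D$ be rings, $\ga\mapsto z^\ga$ a homomorphism from $\Ga$ to the central units of $D$, and $\Sigma$ a complete projective fan in $\Hom(\Ga,\Rset)$. For each prime $Q$ of $B$ there is $\sig\in\Sigma$ such that $B_\sig:=\sum_{\ga\in M_\sig}Bz^\ga$ has a prime lying over $Q$.
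\end{lemma}

\begin{proof}
We first prove a version of Nakayama's lemma.

\smallskip
(*) \emph{Let $L=Bw_1+\dots+Bw_s$ with $w_i$ central in $D$. If $\mathfrak aL\subseteq QL$ for an ideal $\mathfrak a\not\subseteq Q$ of $B$, then $\ann_BL\not\subseteq Q$.}
\smallskip

This is clear for $s=0$. Otherwise let $L':=\sum_{i<s}Bw_i$, and consider the ideal $\mathfrak b:=\{b\in B\mid bw_s\in L'\}$. From $\mathfrak aw_s\subseteq Qw_s+L'$ we get $\mathfrak a\subseteq Q+\mathfrak b$, so $\mathfrak b\not\subseteq Q$. Also $\mathfrak bL=L\mathfrak b\subseteq L'$, and hence
\[
\mathfrak{ab}L'=\mathfrak aL'\mathfrak b\subseteq QL\mathfrak b\subseteq QL' .
\]
By induction $\ann_BL'\not\subseteq Q$. The ideal $(\ann_BL')\mathfrak b$ kills $L$, which proves (*).

If $QB_\sig\cap B=Q$ for some $\sig$, then an ideal of $B_\sig$ that is maximal among those meeting $B$ in $Q$ is prime, and we are done. Suppose not. Since $Q$ is prime, some $b\in B\setminus Q$ lies in all the ideals $QB_\sig$.

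Write $\Sigma$ as the normal fan of a lattice polytope $\Delta$, with $N$ vertices $v_\sig$ indexed by the maximal cones. Put $L_n:=\sum_{\ga\in n\Delta\cap\Ga}Bz^\ga$. The monoid $M_\sig$ is the increasing union of the sets $(n\Delta\cap\Ga)-nv_\sig$. So there is $n\geq 1$ with $bz^{nv_\sig}\in QL_n$ for all maximal $\sig$. Let $m:=nN$. Each lattice point of $m\Delta$ lies in $nv_\sig+(m-n)\Delta$ for some $\sig$, and therefore $(BbB)L_m\subseteq QL_m$. But $L_m$ contains a unit of $D$, so its annihilator is zero. This contradicts (*).
\end{proof}

\subsection{The flat family attached to a stratum}
Fix an $H$-prime $I$ with $Z_I^H=\KK$. Then $Z_I=\bigoplus_{\ga\in\Ga}\KK z^\ga$ is the group algebra of a subgroup $\Ga\subseteq\Zset^r$, with $\deg z^\ga=\ga$. Let
\[
\PP:=\ker(R\otimes Z_I\to R_I)
\]
be the kernel of multiplication. Grade the noetherian ring $R\otimes Z_I$ by $\Ga$ \emph{through the second factor only}, and let $\Sigma$ be a fan given by Theorem \ref{tfan} for $\PP$. Define $X_I$ to be the toric variety of $\Sigma$. Its charts are the spectra of the rings $\OO_\sig:=\bigoplus_{\ga\in M_\sig}\KK z^\ga$. Put
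\[
\PP_\sig:=\PP\cap(R\otimes\OO_\sig)=\PP[M_\sig].
\]

Let $x\in X_I(A)$ be a point that factors through a chart $\Spec\OO_\sig$; this is automatic for local $A$. Let $P_x\subseteq R\otimes A$ be the ideal generated by the image of $\PP_\sig$. It is independent of the chart, because $\PP_\tau=\PP_\sig\OO_\tau$ for a face $\tau$ of $\sig$. Its formation commutes with base change.

\begin{proposition}\label{pflat}
(i) The $A$-module $(R\otimes A)/P_x$ is flat.

(ii) If $k$ is a field and $x\in T_I(k)$, then $P_x=Q_x$.
\end{proposition}

\begin{proof}
(i) It suffices to show that $N:=(R\otimes\OO_\sig)/\PP_\sig=(R/I)\OO_\sig\subseteq R_I$ is flat over $\OO_\sig$. This is a $\Zset^r$-graded module, and the graded ideals of $\OO_\sig$ are its monomial ideals. A graded module over a commutative graded ring is flat as soon as $\Tor_1$ with the quotient by each graded ideal vanishes; see \cite[Theorem 4.1]{CG}, where this criterion is used in the same way. Let $\mathfrak a$ be a monomial ideal with set of exponents $U$. Since $R\otimes\OO_\sig$ is free over $\OO_\sig$,
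\[
\Tor_1^{\OO_\sig}(N,\OO_\sig/\mathfrak a)
=\frac{\PP_\sig\cap(R\otimes\mathfrak a)}{\mathfrak a\PP_\sig}
=\frac{\PP[U]}{\sum_{\ga\in U}\PP[\ga+M_\sig]} .
\]
This is zero because $M_\sig$ splits $\PP$.

(ii) The graded $Z_I$-submodule $(R/I)Z_I$ of $R_I$ has a free quotient, so it is a direct summand. Hence $(R\otimes k)/P_x=(R/I)Z_I\otimes_{Z_I}k$ embeds in $R_I\otimes_{Z_I}k$.
\end{proof}

For any $H$-prime $J$, define $C_{IJ}\subseteq X_I\times T_J$ by its points with values in fields:
\begin{equation}\label{eC}
C_{IJ}(k):=\{(x,y)\mid P_x\subseteq Q_y\}.
\end{equation}
This set is closed. Indeed, expand the images of the elements of $\PP_\sig$ in $R_J\otimes\OO_\sig$ in the basis $\{b_i\}$. Then $C_{IJ}$ is cut out in $\Spec(\OO_\sig\otimes Z_J)$ by the coefficients. The ideal $\PP_\sig$ is stable under the diagonal action of $H$, so $P_{h\cdot x}=h\cdot P_x$. Likewise $Q_{h\cdot y}=h\cdot Q_y$, and thus $C_{IJ}$ is $H$-stable.

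\begin{lemma}\label{lspec}
(i) $C_{IJ}$ is empty unless $I\subseteq J$, and $C_{II}$ is the diagonal of $T_I$.

(ii) Let $A$ be a commutative $\KK$-algebra. Let $p\in T_I\times\Spec A$ and $p'\in T_J\times\Spec A$ satisfy $\QQ(p)\subseteq\QQ(p')$. Then some point of $C_{IJ}\times\Spec A$ maps to $p'$ in $T_J\times\Spec A$ and to a specialization of $p$ in $X_I\times\Spec A$.
\end{lemma}

\begin{proof}
(i) The first claim holds because $I\subseteq P_x$. The diagonal lies in $C_{II}$ by Proposition \ref{pflat} (ii). Conversely, let $(x,y)\in C_{II}(k)$ with $x$ in the chart of $\sig$, and let $\ga\in M_\sig$. Choose $a,e\in R$ with $a=ez^\ga$ in $R_I$ and $e$ invertible in $R_I$. Then $a\otimes1-e\otimes z^\ga\in\PP_\sig$, so $e\otimes(y(z^\ga)-x(z^\ga))=0$ in $R_I\otimes_{Z_I}k$. Hence $x=y$.

(ii) Apply Lemma \ref{llying} to
\[
B=(R\otimes A)/\QQ(p)\subseteq D=R_I\otimes_{Z_I}\kappa(p)
\]
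and the prime $\QQ(p')/\QQ(p)$. The ring $B_\sig$ is a quotient of $R\otimes\OO_\sig\otimes A$ by an ideal containing $\PP_\sig$ and $\ker(\OO_\sig\otimes A\to\kappa(p))$. So, for some $\sig$, there is a prime of $R\otimes\OO_\sig\otimes A$ which contains both and lies over $\QQ(p')$. By Lemma \ref{lpoints}, it equals $\QQ(p'')$ for a point $p''\in T_J\times\Spec(\OO_\sig\otimes A)$ over $p'$. The two containments say that $p''$ lies in $C_{IJ}\times\Spec A$ and maps to a specialization of $p$.
\end{proof}

\subsection{The inclusions between prime ideals}
A closed subset of $T_I$ is a finite union of closures of points. So the following theorem proves part (i) of the Main Theorem.

\begin{theorem}\label{tglue}
Let $\p\in T_I$ and $\q\in T_J$. Then $P(\p)\subseteq P(\q)$ if and only if some point of $C_{IJ}$ lies over $\q$ and over a point of the closure of $\p$ in $X_I$.
\end{theorem}

\begin{proof}
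Necessity is Lemma \ref{lspec} (ii) for $A=\KK$. For sufficiency, let $(x,y)\in C_{IJ}(k)$ be such a point, with $x$ in the chart of $\sig$. Then $x$ factors through the tautological point $\xi$ with values in the domain $A:=\OO_\sig/(\p\cap\OO_\sig)$. By Proposition \ref{pflat} (ii), $P(\p)$ maps to zero in $((R\otimes A)/P_\xi)\otimes_A\Fract A$. By Proposition \ref{pflat} (i), $(R\otimes A)/P_\xi$ is torsion-free, so $P(\p)\otimes1\subseteq P_\xi$. Therefore $P(\p)\subseteq P_x\cap R\subseteq Q_y\cap R=P(\q)$.
\end{proof}

Let $1\in T_I(\KK)$ be the point $z^\ga\mapsto1$, with its prime ideal $P_1\subset R$.

\begin{corollary}\label{cprim}
Let $\KK$ be algebraically closed and assume {\rm(C)}.

(i) The closure in $\Prim R$ of a set $W\subseteq T_I(\KK)$ consists of the primitive ideals that contain $P_x$ for some $\KK$-point $x$ of the closure of $W$ in $X_I$.

(ii) Let $x\in X_I(\KK)$ lie in the torus orbit of $\sig$, and let $\la\in\Hom(\Zset^r,\Rset)$ restrict to a point of the relative interior of $\sig$. Then $P_x$ is an $H$-translate of $\ini_{-\la}P_1$.
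\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{tglue} and \eqref{eC}, since a nonempty $\KK$-scheme of finite type has a $\KK$-point.

(ii) As $H\to T_I(\KK)$ is onto, we may assume that $x(z^\ga)$ is $1$ for $\ga\in\sig^\perp$ and $0$ for all other $\ga\in M_\sig$. The ideal $\PP$ is homogeneous for the total $\Zset^r$-grading, and $P_1$ is its image under $z^\ga\mapsto1$. This map identifies the component $\bigoplus_\ga R_{\chi-\ga}\otimes z^\ga$ of total degree $\chi$ with the part of $R$ supported in $\chi+\Ga$. It turns $\ini_\la$, taken in the second factor, into $\ini_{-\la}$. So $\ini_{-\la}P_1$ is the image of $\ini_\la\PP$. By Theorem \ref{tfan} (ii), this image is $P_x$.
\end{proof}

\section{Quotient maps from commutative spectra}
In this section $\KK$ is algebraically closed and $R$ satisfies (C). We assemble the correspondences $C_{IJ}$ into an affine scheme and prove part (ii) of the Main Theorem.

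\subsection{Models for chains of strata}
For a chain $I_0\subsetneq\dots\subsetneq I_m$ of $H$-primes, let
\[
\Omega:=X_{I_0}\times\dots\times X_{I_m}\times\mathbb A^m,
\]
with coordinates $x_0,\dots,x_m,u_1,\dots,u_m$. Put $u_0:=0$. Define disjoint, $H$-stable, locally closed subsets $\Omega_j$, $0\le j\le m$, by
\[
u_j=0,\qquad u_l\ne0\ \ (l>j),\qquad x_j\in T_{I_j},\qquad (x_i,x_j)\in C_{I_iI_j}\ \ (i<j).
\]
A \emph{model} is an affine $\KK$-scheme $Y$ of finite type with a morphism to $\Omega$ whose image lies in $\bigsqcup_j\Omega_j$. Define $\pi\colon Y\to\Spec R$ by sending a point over $\Omega_j$ to its image under $x_j$ in $T_{I_j}$.

\begin{lemma}\label{lcont}
For every model, $\pi$ is continuous.
\end{lemma}

\begin{proof}
The preimage of a closed set is constructible, so it suffices to show that $\pi$ preserves specialization. Suppose that a point over $\Omega_i$ specializes to a point over $\Omega_j$. The coordinates $u_l$ show that $i\le j$. If $i=j$, we get a specialization in $T_{I_j}$. If $i<j$, apply Theorem \ref{tglue} to the value of $(x_i,x_j)$ at the second point.
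\end{proof}

\subsection{Lifting along valuation rings}
All valuation rings will contain $\KK$. An \emph{extension} is an injective local homomorphism of valuation rings. A bar denotes reduction to the residue field. We use two standard facts. Any specialization in a scheme is realized by a morphism from the spectrum of a valuation ring. Also, a valuation ring has an extension with the same value group whose residue field is any prescribed extension of the old one.

\begin{lemma}\label{lval}
Let $V$ be a valuation ring with residue field $k$. Let $x\in X_I(V)$ send the generic point into $T_I$, and let $y\in T_J(k)$ satisfy $(\ol x,y)\in C_{IJ}(k)$. Then there are a chain $I=I_0\subsetneq\dots\subsetneq I_m=J$, an extension $V'$ of $V$, and a morphism $\Spec V'\to\Omega$ with image in $\bigsqcup_j\Omega_j$, such that
\begin{equation}\label{elift}
\begin{gathered}
\text{the generic point goes to $\Omega_0$, the closed point goes to $\Omega_m$,}\\
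x_0=x\quad\text{and}\quad\ol x_m=y .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
If $I=J$, then $\ol x=y$ by Lemma \ref{lspec} (i), and we take $m=0$. Let $I\neq J$ and use descending induction on $I$.

\emph{Step 1.} After extending $V$ if necessary, we find:

(a) a nonzero nonunit $s\in V$ with $x\in T_I(V[s^{-1}])$; we put $\p:=\sqrt{sV}$;

(b) an $H$-prime $I'\supsetneq I$, an extension $V_1$ of $V/\p$ and $x'\in X_{I'}(V_1)$, such that $(x,x')\in C_{II'}(\Fract V_1)$ and $(\ol{x'},y)\in C_{I'J}$.

Suppose that $\ol x\in T_I$. Replace $V$ by an extension whose maximal ideal is generated by some $s\ne0$, for instance the preimage of $k[s]_{(s)}$ in the Gauss valuation ring of $(\Fract V)(s)$. Take $I'=J$, $V_1=k$ and $x'=y$.

Suppose that $\ol x\notin T_I$. Let $s$ be the pullback of an equation of $X_I\setminus T_I$ in a toric chart containing $x$, and put $A:=V/\p$. Regard $x$ as an $A$-point. Let $p'\in T_J\times\Spec A$ be the point given by $y$ and $A\to k$, so that $P_x\subseteq\QQ(p')$. Choose a prime minimal over $P_x$ inside $\QQ(p')$. By Lemma \ref{lpoints}, it is $\QQ(p)$ for some $p\in T_{I'}\times\Spec A$.

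A minimal prime of a ring contains no central regular element. So by Proposition \ref{pflat} (i), $p$ lies over the generic point of $\Spec A$. As $P_x\subseteq\QQ(p)$, the image of $p$ in $X_I\times T_{I'}$ lies in $C_{II'}$. Since $s=0$ in $A$, Lemma \ref{lspec} (i) gives $I'\supsetneq I$. By Lemma \ref{lspec} (ii) applied to $I'$, there are a field $k'\supseteq k$ and $\xi\in X_{I'}(k')$ with $(\xi,y)\in C_{I'J}(k')$, such that $\xi$ and $A\to k'$ define a specialization of $p$ in $X_{I'}\times\Spec A$. Realize it by a valuation ring $V_1$ whose residue field contains $k'$. This gives (b).

\emph{Step 2.} Apply the inductive hypothesis to $(V_1,x',y)$ and shift the indices by one. We get a chain $I'=I_1\subsetneq\dots\subsetneq I_m=J$, an extension $V_2$ of $V_1$, and coordinates $x_1=x',x_2,\dots,x_m,u_2,\dots,u_m$ over $V_2$.

Let $O$ be an extension of $V_\p$ with the same value group and with residue field $\Fract V_2$. Let $V'\subseteq O$ be the preimage of $V_2$. It is an extension of $V$. The maximal ideal of $O$ is $\sqrt{sO}$, so the zero set of $s$ in $\Spec V'$ is $\Spec V_2$. The toric charts are products of affine spaces and tori, and $V'\to V_2$ is a surjection of local rings. Hence the coordinates lift to $V'$. Add to them $x_0:=x$ and $u_1:=s$.

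The elements $u_2,\dots,u_m$ are nonzero in $V_2$, so they are units of $O$. By (a), the points where $s\ne0$ therefore go to $\Omega_0$. At a point of $\Spec V_2$, all conditions defining some $\Omega_j$ with $j\ge1$ hold by induction, except possibly $(x_0,x_j)\in C_{II_j}$. To check this one, note that $P_{x_0}\subseteq P_{x_1}$ in $R\otimes V_2$. Indeed, this holds over $\Fract V_2$ by (b) and Proposition \ref{pflat} (ii), and $(R\otimes V_2)/P_{x_1}$ is torsion-free. At the given point we obtain $P_{x_0}\subseteq P_{x_1}\subseteq Q_{x_j}$, as required.
\end{proof}

\subsection{The quotient theorem}
The next theorem contains part (ii) of the Main Theorem.

\begin{theorem}
There is a finite disjoint union $Y=\Spec S$ of models, with an action of $H$, such that $\pi\colon Y\to\Spec R$ is equivariant and every inclusion of primes of $R$ is the image of a specialization in $Y$. Both $\pi$ and its restriction $\Max S\to\Prim R$ are topological quotient maps.
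\end{theorem}

\begin{proof}
Fix $I\subseteq J$. Consider triples $(V,x,\widetilde y)$, where $V$ is a proper valuation ring of an algebraically closed field, $x\in T_I(\Fract V)\subseteq X_I(V)$, $\widetilde y\in T_J(V)$, and the reduction $(\ol x,y)$ lies in $C_{IJ}$. They form an elementary class in the language of valued fields with constants for $\KK$ and for the coordinates of $x$ and $\widetilde y$. For each model $Y$ of a chain from $I$ to $J$, the existence of a $V$-point of $Y$ satisfying \eqref{elift} is a first order sentence $\psi_Y$.

Every triple satisfies some $\psi_Y$. To see this, take $\Spec V'\to\Omega$ from Lemma \ref{lval}. It factors through $\Spec A$ for all sufficiently large finitely generated subalgebras $A\subseteq V'$. The complement of $\bigsqcup_j\Omega_j$ is constructible and has empty preimage in $\Spec V'=\varprojlim\Spec A$. By compactness of the constructible topology, its preimage in some $Y=\Spec A$ is empty. Then $Y$ is a model, and $\psi_Y$ holds in an algebraically closed valued field extending $\Fract V$. By Robinson's model completeness theorem for algebraically closed nontrivially valued fields \cite{Ro}, it holds for the original triple. The compactness theorem of first order logic now gives finitely many models such that every triple satisfies one of their sentences.

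Let $Y$ be the disjoint union of these models over all pairs $I\subseteq J$. Replace each of them by its product with $H$, mapped to $\Omega$ through the action. Then $\pi$ is equivariant, and it is continuous by Lemma \ref{lcont}. Let $P(\p)\subseteq P(\q)$. By Theorem \ref{tglue}, there is a triple in which $x$ sends the generic point to $\p$ and $y$ lies over $\q$. The resulting $V$-point of $Y$ gives a specialization over this inclusion. In particular, $\pi$ is onto.

Suppose that $W\subseteq\Spec R$ has closed preimage. By the lifting property, $W$ is stable under specialization. Each element of $W$ contains the image of one of the finitely many generic points of $\pi^{-1}(W)$. So $W$ is closed.

Over each stratum, $\pi$ is a morphism of schemes of finite type. Hence $\pi(\Max S)=\Prim R$. Suppose that $W\subseteq\Prim R$ has closed preimage in $\Max S$, and let $Y'\subseteq Y$ be the closure of this preimage. By Chevalley's theorem, $\pi^{-1}\pi(Y')$ is constructible. It has the same closed points as $Y'$, so it equals $Y'$. Thus $\pi(Y')$ is closed, and $W=\pi(Y')\cap\Prim R$.
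\end{proof}

\section{Counterexamples to the Brown--Goodearl conjecture}
We prove part (iii) of the Main Theorem by computing the correspondences of two algebras.

\subsection{An obstruction}
\begin{lemma}\label{lobs}
Suppose that \eqref{eBG} holds for some $\KK$-morphisms $g\colon T_I\to Y$ and $f\colon T_J\to Y$. Then for $p,p'\in T_I(\KK)$, the sets $\varphi_{IJ}(\{p\})$ and $\varphi_{IJ}(\{p'\})$ are equal or disjoint.
\end{lemma}

\begin{proof}
The $\KK$-points $g(p)$ and $g(p')$ are closed in $Y$, so both sets are fibers of $f$.
\end{proof}

\subsection{An iterated skew polynomial ring}
Let $\KK$ have characteristic $0$, and let $q\in\KK^*$ be a non-root of unity. Let $U$ be the enveloping algebra of the nilpotent Lie algebra with basis $a,b,c,d,e$ whose only nonzero brackets of basis vectors, up to sign, are
\[
[e,c]=a,\qquad[e,d]=b .
\]
Put $R:=U[t;\theta]$, where $\theta$ multiplies $a,b,e$ by $q$ and fixes $c,d$. Grade $R$ by $\Zset^4$, taking the degrees of $c,d,e,t$ to be the standard basis.

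\begin{theorem}\label{tex1}
The algebra $R$ is a noetherian domain satisfying {\rm(C)}. For $I=0$ and $J=(a,b,e,t)$, the $\KK$-points of $T_I$ and $T_J$ are the ideals
\[
P_{m,n}=(b-ma,\ d-mc-n),\qquad Q_{x,y}=J+(c-x,\ d-y),
\]
with $m,n,x,y\in\KK^*$. They satisfy
\[
P_{m,n}\subseteq Q_{x,y}\iff y=mx+n .
\]
Formula \eqref{eBG} fails for every choice of $Y$, $f$ and $g$.
\end{theorem}

\begin{proof}
The algebra $R$ is an iterated skew polynomial ring over $\KK$. So it is a noetherian domain and satisfies the Nullstellensatz \cite[9.4.21]{McRo}, \cite[II.7.17]{BG}.

The elements $a$, $b$ and $\delta:=ad-bc$ are central in $U$ and have linearly independent degrees. The elements $ea^{-1}$ and $c$ generate a Weyl algebra $A_1$, and
\begin{equation}\label{eU}
U[a^{-1}]=\KK[a^{\pm1},b,\delta]\otimes A_1 .
\end{equation}
As $A_1$ is central simple, exactly four graded primes of $U$ do not contain $a$. They are $0$, $(b)$, $(\delta)$ and $(b,d)$. By symmetry, those that contain $a$ but not $b$ are $(a)$ and $(a,c)$. The remaining ones are the eight ideals generated by $a$, $b$ and a subset of $\{c,d,e\}$. The element $t$ is normal, and graded ideals of $U$ are $\theta$-stable. So every graded prime of $R$ has the form $PR$ or $PR+tR$ for a graded prime $P$ of $U$. Thus (C) holds.

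Put $\mu:=ba^{-1}$ and $\nu:=\delta a^{-1}=d-\mu c$. Inverting the normal elements $a,b,\delta,t$ of $R$ gives
\[
\KK[\mu^{\pm1},\nu^{\pm1}]\otimes A_1\otimes\KK_q[a^{\pm1},t^{\pm1}],
\]
where the last factor is the quantum torus with relation $ta=qat$. The last two factors are central simple, and $\mu,\nu$ have independent degrees. So this localization is graded-simple, and $Z_I=\KK[\mu^{\pm1},\nu^{\pm1}]$ by Theorem \ref{tstrat} (iii).

The prime attached to the point $(\mu,\nu)=(m,n)$ is the kernel of the resulting map $R\to A_1\otimes\KK_q[a^{\pm1},t^{\pm1}]$. It contains $P_{m,n}$. The monomials $a^ic^je^kt^l$ span $R/P_{m,n}$ and have independent images, so the kernel equals $P_{m,n}$. Since $R/J=\KK[c,d]$, the assertions on $Q_{x,y}$ follow.

The lines $y=x+1$ and $y=2x-1$ in $(\KK^*)^2$ are distinct and meet at $(2,3)$. Lemma \ref{lobs} completes the proof.
\end{proof}

\begin{remark}
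This pair $(I,J)$ has a separating Ore set in the sense of \cite{FY}. The elements $c$ and $d$ act locally nilpotently by commutators, so they generate an Ore set. It is regular modulo $J$. By the list in the proof, it meets every $H$-prime not contained in $J$.
\end{remark}

\begin{remark}
Conjecture \ref{jBG} as stated already fails for $U$, with $I=0$ and $J$ the augmentation ideal. The homogeneous elements outside $J$ are scalars. So $Z_{IJ}=Z(U)$, which equals $\KK[a,b,\delta]$ by \eqref{eU} and its analogue for $b$. The prime $P=(b-a,\,d-c-1)$ lies in the stratum of $0$, and $P\cap Z(U)=(b-a,\,\delta-a)\subseteq J$. Hence \eqref{eBG} predicts $P\subseteq J$, which is false. A related failure of invariant polynomials to detect limits of coadjoint orbits is known for nilpotent Lie groups \cite{BLM}.
\end{remark}

\subsection{A subalgebra of a quantum torus}
The second example involves only $q$-commutation and works in every characteristic. It is built from an idealizer in the sense of Robson \cite{Rob}.

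Let $\KK$ be uncountable and $q\in\KK^*$ a non-root of unity. Let $\TT=\KK_q[x^{\pm1},y^{\pm1}]$ with $yx=qxy$. This is a simple noetherian domain with center $\KK$. Choose $\alpha\in\KK^*$ with $\alpha\ne-1$ and $\alpha\notin q^{\Zset}$, and put
\[
p:=(x-1)(x-\alpha),\qquad L:=p\TT,\qquad D:=\KK+L .
\]
Adjoin a central unit $z$ to $\TT$ and put $t:=xz$. Conjugation by $t$ preserves $D$, so
\[
R:=\bigoplus_{n\in\Zset}Dt^n\subset\TT[z^{\pm1}]
\]
is a skew Laurent polynomial ring over $D$. Grade it by the power of $t$.

\begin{theorem}\label{tex2}
The algebra $R$ is a noetherian domain satisfying {\rm(C)}. Its $H$-primes are $I=0$ and $J=LR$, with $Z_I=\KK[z^{\pm1}]$ and $Z_J=\KK[t^{\pm1}]$. For $\zeta\in\KK^*$,
\[
\varphi_{IJ}(\{\zeta\})=\{\zeta,\alpha\zeta\}.
\]
Formula \eqref{eBG} fails for every choice of $Y$, $f$ and $g$.
\end{theorem}

\begin{proof}
The right $\TT$-module $\TT/L$ is the sum of the simple modules $\TT/(x-\beta)\TT$, $\beta\in\{1,\alpha\}$. In each of them the images of the $y^n$ form a basis of eigenvectors for $x$, with eigenvalues $q^n\beta$. So the kernel of $p$ is one-dimensional. For a vector $w$ outside this kernel, $wL$ is the whole simple module. Hence $\TT/L$ has finite length over $D$. Also, $\TT L=\TT$ shows that $\TT$ is a finitely generated right $D$-module.

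Let $N$ be a right ideal of $D$. Then $NL\subseteq N\subseteq N\TT$. Here $NL$ is finitely generated over $\TT$, and hence over $D$. Moreover $N\TT/NL$ is a quotient of a finite sum of copies of $\TT/L$. So $N$ is finitely generated, and $D$ is right noetherian. The mirror argument applies to $p^{-1}Dp=\KK+\TT p$, so $D$ is also left noetherian. Thus $R$ is noetherian. It has countable dimension over an uncountable field, so it satisfies the Nullstellensatz \cite[9.1.8]{McRo}.

A nonzero ideal $N$ of $D$ contains $LNL=L(\TT Np\TT)=L$. Since $t$ is a unit, the only proper graded ideals of $R$ are $0$ and $J$. We have $R/J=\KK[t^{\pm1}]$ and $R_I=(\Fract\TT)[z^{\pm1}]$, which gives the two centers.

The prime $P_\zeta$ is the kernel of the map $R\to\TT$, $z\mapsto\zeta$. This map sends $R$ onto $\KK[x^{\pm1}]+L$ and $J$ onto $L$. Hence
\[
R/(P_\zeta+J)\cong\KK[x^{\pm1}]/(p),\qquad t\mapsto\zeta x ,
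\]
and the formula for $\varphi_{IJ}$ follows. The sets $\{1,\alpha\}$ and $\{\alpha,\alpha^2\}$ are neither equal nor disjoint, so Lemma \ref{lobs} applies.
\end{proof}

\end{document}
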